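\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\usepackage[T1]{fontenc}
\usepackage[left=3.2cm,right=3.2cm]{geometry}
\usepackage[shortlabels]{enumitem}
\usepackage[hidelinks]{hyperref}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newcommand{\E}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}

\begin{document}
\title{The regret of (exactly) truthful expert selection}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A principal follows one of $N$ experts in each of $T$ rounds. The experts are forward-looking and care only about being followed. We ask how close the principal can come to the best expert when honest forecasting must be exactly optimal. The best known regret bound has order $\sqrt{TN}$, up to logarithms. We construct a strictly truthful \emph{veto mechanism} with regret $O(\sqrt{T\log T}\,\log N)$. We also show that under quadratic loss every truthful mechanism has regret of order at least $\min\{T,\sqrt T\log N\}$. The optimal regret is thus determined up to a factor $\sqrt{\log T}$. Truthfulness does not cost a power of $N$, but it does rule out the classical rate $\sqrt{T\log N}$.

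\bigskip
\textbf{Keywords:} Expert advice, Regret, Veto mechanism, Scoring rules

\textbf{JEL Classification:} C72, D82, D83
\end{abstract}

\clearpage
{\small\tableofcontents}
\clearpage

\section{Introduction}

Governments, investors and editors consult the same pool of forecasters again and again, and they rely more on those with good records. When forecasts can be taken at face value, the problem of whom to follow is well understood. The \emph{Hedge} rule of Freund and Schapire~(1997) follows each expert with a probability that decays exponentially in her cumulative loss. Over $T$ rounds with $N$ experts, it loses only $O(\sqrt{T\log N})$ more than the best expert. No rule improves on this order (Cesa-Bianchi and Lugosi, 2006).

Forecasts cannot always be taken at face value, however. An expert who is rewarded with influence wants to be followed whether or not she is right. She may shade a forecast to stand out from her rivals, and she will weigh its effect on every later round. Komiyama, Mehta and Mortazavi~(2025) gave the first no-regret mechanism under which such experts report their beliefs exactly. Its regret is $\sqrt{TN}$ up to logarithmic factors, so the guarantee is empty once there are as many experts as rounds. This leaves open whether exact truthfulness must cost a power of $N$, and whether it costs anything at all.

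We answer both questions. There is a strictly truthful mechanism with regret $O(\sqrt{T\log T}\,\log N)$. Conversely, under quadratic loss and for $24\le N\le e^{\sqrt T}$, every truthful mechanism has regret at least a constant times $\sqrt T\log N$. The two bounds have the same dependence on $N$. They differ by a factor $\sqrt{\log T}$, which we do not remove.

One ingredient of our mechanism, a report-dependent veto, comes from Hu and Lei~(2022), who study delegation to one agent with state-independent preferences. They reduce her incentive constraints to equalities, and they meet these equalities by adjusting the probability that a proposal is vetoed in favor of a status quo. Both steps have counterparts here. The equalities say that what an expert has at stake in a round must not depend on what her rivals do in that round. They yield the lower bound. For the upper bound, we construct proposals that violate the equalities only slightly, and a rarely used veto makes them hold exactly.

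\subsection{Motivating example}

Three experts each predict rain or sun for today, after which the principal picks one of them for tomorrow. He gives weight $1$ to an expert who was right and weight $1/2$ to one who was wrong, and he picks in proportion to the weights. Table~\ref{tab} reports the resulting chance of a given expert. We call the gain from being right her \emph{stake}.

\begin{table}[ht]
\centering
\caption{An expert's chance of being picked}\label{tab}
\begin{tabular}{lccc}
\toprule
Number of rivals who were wrong & $0$ & $1$ & $2$\\
\midrule
She was right & $1/3$ & $2/5$ & $1/2$\\
She was wrong & $1/5$ & $1/4$ & $1/3$\\
Stake & $2/15$ & $3/20$ & $1/6$\\
\bottomrule
\end{tabular}
\end{table}

The stake is largest when the rivals are wrong, which rewards contrarians. Suppose she expects both rivals to predict rain and believes that it rains with probability $b$. Predicting rain gives her $1/3$, and predicting sun gives her $b/5+(1-b)/2$. For $b\in(1/2,5/9)$ she predicts sun although she thinks rain more likely.

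A veto removes the distortion. Let the principal treat his pick as a proposal. If the proposed expert was right, he rejects her with probability $0$, $1/24$ or $1/15$ in the three columns, and falls back on an in-house forecaster. The first row becomes $(1/3,\,23/60,\,7/15)$ and every stake equals $2/15$. Each expert now simply maximizes her chance of being right.

Two difficulties arise in the general problem. A veto may cost the principal a whole round's loss, so vetoes have to be rare. Moreover, he has no in-house forecaster. The fallback is one of the experts, and she must be kept honest too.

\subsection{Literature}

This paper belongs to the literature on learning from strategic experts, which begins with Roughgarden and Schrijvers~(2017). Freeman et al.~(2020) attain regret $O(\sqrt{T\log N})$ truthfully when experts are myopic, that is, when they care only about the next round. They leave the forward-looking case open. Frongillo et al.~(2021) show that forward-looking experts misreport only slightly under Hedge, and they obtain a no-regret guarantee in undominated strategies. The closest work is Komiyama et al.~(2025), whose bound is, to our knowledge, the best available under exact truthfulness. We use their notion of incentive compatibility.

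That notion originates in forecasting competitions, where a single winner is named after all outcomes are known. Lichtendahl and Winkler~(2007) show that naming the top scorer distorts forecasts. Witkowski et al.~(2023) restore truthfulness by holding a lottery for each event, building on the wagering mechanisms of Lambert et al.~(2008). Each lottery awards a point to one expert only. Frongillo et al.~(2021) show that mechanisms of this kind need on the order of $N\log N$ events, and Komiyama et al.~(2025) use the same lotteries online. Our mechanism lets a single round move the weights of all experts.

Finally, several of our tools have antecedents. Besides the veto of Hu and Lei~(2022), withholding part of an allocation to provide incentives appears in Cole, Gkatzelis and Goel~(2013). A default winner who absorbs the remainder appears in Holzman and Moulin~(2013). Our proposals use complex-valued noise to cancel nonlinear terms, a device known from unbiased estimation (Stefanski, 1989). Using one part of a sample to decide which polynomial to apply to another part is familiar from the estimation of nonsmooth functionals (Cai and Low, 2011). The necessity of the equalities rests on the envelope argument of Myerson~(1981).

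\section{Model}

A principal (he) faces $N\ge2$ experts (she), indexed by $0,1,\dots,N-1$, over $T\ge2$ rounds. In round $t$, each expert $j$ reports a distribution $r_{jt}$ over a finite set of outcomes. At the same time, the principal selects an expert $I_t$. The outcome $o_t$ is then realized and everything becomes public. The loss of expert $j$ is $\ell_{jt}=\ell(r_{jt},o_t)\in[0,1]$, and $\ell_t$ is the vector of these losses. The function $\ell$ is \emph{strictly proper}: if $o$ has distribution $b$, then $\E\,\ell(r,o)$ is uniquely minimized at $r=b$. With outcomes in $\{0,1\}$, we identify a report with the probability of outcome $1$. The leading example is then the \emph{quadratic loss} $(r-o)^2$.

A \emph{mechanism} specifies for each $t$ a distribution $\pi_t=(\pi_{jt})_j$ over experts, as a measurable function of the reports and outcomes in earlier rounds. The principal draws $I_t$ from $\pi_t$ using fresh randomness.\footnote{The lower bound concerns only the marginal distribution of each $I_t$ given the data. It therefore also covers mechanisms that correlate their draws across rounds.} The mechanism's \emph{regret} is the supremum, over all sequences of reports and outcomes, of
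\[
\sum_{t=1}^T\pi_t\cdot\ell_t-\min_j\sum_{t=1}^T\ell_{jt}.
\]

\paragraph*{Beliefs and preferences}
Expert $i$ has a belief about the pairs $(o_s,r_{-i,s})$, $s=1,\dots,T$, where $r_{-i,s}$ lists her rivals' reports. Following Witkowski et al.~(2023) and Komiyama et al.~(2025), we assume \emph{belief independence}: she regards these pairs as independent across rounds and unaffected by her reports or by the selections. Within a round, the outcome and the rivals' reports may be correlated in any way. Let $b_{is}$ be her marginal belief about $o_s$. Her payoff is any nonnegative weighted count of the rounds in which she is selected. In particular, it does not depend on the outcomes.

A mechanism is \emph{truthful} if, for every expert $i$, every such belief and every $t$, reporting $b_{is}$ in all rounds $s<t$ maximizes her probability that $I_t=i$. Deviations may be random and may depend on the history. The mechanism is \emph{strictly truthful} if every strategy that misreports before round $t$ with positive probability makes this probability strictly smaller. With honest reports, the regret compares the principal with the expert whose beliefs were best.

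\subsection{Indifference constraints}

We say that a mechanism has \emph{constant stakes} if, for all $i$ and all $s<t$,
\begin{equation}\label{eq:I}
\pi_{it}=g-c\,\ell_{is},\tag{$\mathcal I$}
\end{equation}
where $g$ does not depend on $r_{is}$ and the \emph{stake} $c$ does not depend on anything in round $s$. Both $g$ and $c$ may depend on the other rounds. Under \eqref{eq:I}, an expert is indifferent between doing well when her rivals do well and doing well when they do badly.

Proposition~\ref{prp:ic} shows that these constraints are sufficient, and that the indifference is necessary in an averaged form. For binary outcomes, call a finitely supported distribution of one round's data $(r_i,r_{-i},o)$ \emph{calibrated for $i$} if $r_i\in(0,1)$ and $\Pr(o=1\mid r_i)=r_i$.

\begin{proposition}\label{prp:ic}
\leavevmode
\begin{enumerate}[(a)]
\item A mechanism that satisfies \eqref{eq:I} with positive stakes is strictly truthful.
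\item Let outcomes be binary and let the mechanism be truthful. Suppose the rounds are drawn independently from a distribution that is calibrated for $i$. Then $\E\,\pi_{it}$ depends on this distribution only through the marginals of $(r_i,o)$ and of $(r_{-i},o)$.
\end{enumerate}
\end{proposition}

\begin{proof}
(a) Fix a strategy of expert $i$. For $0\le s<t$, let $P_s$ be her probability of selection in round $t$ when she follows this strategy through round $s$ and is honest afterwards. The plans behind $P_{s-1}$ and $P_s$ generate the same reports and outcomes, except for her own report in round $s$. By \eqref{eq:I},
\[
P_{s-1}-P_s=\E\big[c\,\big(\ell(r_{is},o_s)-\ell(b_{is},o_s)\big)\big].
\]
By belief independence, $o_s$ is independent of the pair $(c,r_{is})$. The right side is therefore nonnegative, and it is positive if $r_{is}\ne b_{is}$ with positive probability. Summing over $s$ proves the claim.

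(b) Take two distributions with the same marginals, and switch from one to the other one round at a time. Let $s$ be the round being switched, and condition on $i$'s reports in the other rounds. By calibration, the conditional distributions of those rounds form a belief under which these reports are honest. Let $S(r,o,a)$ be the conditional expectation of $\pi_{it}$ when the data in round $s$ are $r_{is}=r$, $o_s=o$ and $r_{-i,s}=a$.

Fix $a_0$, $a_1$ and $b\in(0,1)$. Let $i$ believe that $o_s=1$ with probability $b$ and that her rivals report $a_{o_s}$. Truthfulness says that $r=b$ maximizes
\[
\xi\,S(r,1,a_1)+S(r,0,a_0),\qquad \xi=b/(1-b).
\]
The maximum is a convex function of $\xi\in(0,\infty)$, and $S(b,1,a_1)$ is a subgradient at $\xi$. This subgradient does not involve $a_0$. Changing $a_0$ therefore shifts the maximum by a constant, and so it shifts $S(\cdot,0,a_0)$ by a constant on $(0,1)$. The same argument applies with the two outcomes exchanged. Hence, for $r\in(0,1)$, $S(r,o,a)$ is a function of $(r,o)$ plus a function of $(a,o)$. Its expectation is unaffected by the switch.
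\end{proof}

\subsection{Veto mechanisms}

We designate expert $0$ as the \emph{status quo}. In a \emph{veto mechanism}, the principal first draws a proposal $i$ from a distribution $q_t$. If $i\neq0$, he vetoes her with some probability $v_{it}$ and selects expert $0$ instead. Thus
\[
\pi_{it}=q_{it}(1-v_{it})\quad(i\ne0),\qquad \pi_{0t}=1-\sum_{i\ne0}\pi_{it}.
\]
Nothing is assumed about the quality of expert $0$. She reports like everyone else, and she can also be proposed.

This form divides the work. The proposals keep the regret low, and the veto probabilities enforce \eqref{eq:I}. Since expert $0$ collects the remainder, her constraint holds if each $\pi_{it}$ with $i\neq 0$ has a constant slope in $\ell_{0s}$. So each $\pi_{it}$ has to meet the constraints of two experts only, however large $N$ is.

\section{Characterization}

We first construct the mechanism and then show that its dependence on $N$ is optimal. Set
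\[
K=\lceil\log_2T\rceil+3,\qquad \eta=\frac{10^{-4}}{\sqrt{KT}},\qquad \beta=\frac1{10T}.
\]

\subsection{Analysis}\label{sec:analysis}

Fix the losses in the first $n\le T$ rounds. We define the selection for round $n+1$ and drop the time subscript. The usual Hedge quantities are
\[
L_j=\sum_{s\le n}\ell_{js},\qquad w_j=e^{-\eta L_j},\qquad W=\sum_jw_j,\qquad p_j=w_j/W.
\]

Attach three auxiliary random variables to each round $s$, all mutually independent:
\begin{itemize}
\item a label $\lambda_s$, uniform on $\{0,1,2,3\}$;
\item a number $U_s$, uniform on $[0,1]$;
\item a point $\omega_s$ on the complex unit circle, whose argument $\phi$ has density $(1+\cos\phi)/2\pi$.
\end{itemize}
These variables serve only to write formulas. In this subsection and in Appendices~\ref{app:est} and~\ref{app:upper}, $\E$ averages over them, with the losses held fixed.

\paragraph*{Proposals}
We have $\E\,\omega_s=1/2$ and $\E\,\omega_s^k=0$ for $k\ge2$. Put $\zeta_s=8\omega_s\one\{\lambda_s=0\}$. Expanding in a power series shows that every entire function $F$ satisfies
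\begin{equation}\label{eq:lin}
\E F(8\omega_s)=F(0)+4F'(0),\qquad \E F(\zeta_s)=F(0)+F'(0).
\end{equation}
So if the losses of round $s$ enter an entire function through the vector $\zeta_s\ell_s$, averaging deletes all interactions among them. This suggests running Hedge with the complex weights
\[
z_j=\exp\Big(-\eta\sum_{s\le n}\zeta_s\ell_{js}\Big),\qquad Z=\sum_jz_j.
\]
The ratio $z_j/Z$ has poles, however. We replace $1/Z$ by a truncated geometric series around a positive \emph{scale} $y$:
\[
Q(z,y)=\frac1y\sum_{k=0}^{K-1}\Big(1-\frac zy\Big)^k .
\]
The proposal distribution is
\begin{equation}\label{eq:q}
q_j=\frac{x_j}{\sum_kx_k},\qquad\text{where}\quad x_j=\E\big[z_jQ(Z,W)\big].
\end{equation}

\paragraph*{Vetoes}
The proposals need not satisfy \eqref{eq:I}, because the scale $W$ and the denominator in \eqref{eq:q} depend on all the losses. To repair this, we estimate the scale from the rounds with labels $1$, $2$ and $3$. Fix $i\ne0$ and define
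\begin{gather*}
C_i=\sum_{s\le n}\one\{\lambda_s=1,\ U_s<\ell_{is}\},\qquad
C_0=\sum_{s\le n}\one\{\lambda_s=2,\ U_s<\ell_{0s}\},\\
C_j=\sum_{s\le n}\one\{\lambda_s=3\}\,\ell_{js}\quad(j\ne0,i).
\end{gather*}
Each $4C_j$ is an unbiased estimate of $L_j$. Neither $i$ nor $0$ shares a round with anyone else. Let
\[
Y_i=\sum_je^{-4\eta C_j},\qquad V_i=1-\beta\Big(2+\frac{C_i-C_0}{T}\Big)\in[1-3\beta,\,1-\beta].
\]
The selection and veto probabilities of expert $i$ are
\begin{equation}\label{eq:pi}
\pi_i=\E\big[V_i\,z_i\,Q(Z,Y_i)\big],\qquad v_i=1-\pi_i/q_i .
\end{equation}
The expectations in \eqref{eq:q} and \eqref{eq:pi} are real, because conjugating every $\omega_s$ preserves the joint distribution.

\begin{proposition}\label{prp:upper}
For every strictly proper loss with values in $[0,1]$, equations \eqref{eq:q} and \eqref{eq:pi} define a veto mechanism with the following properties.
\begin{enumerate}[(a)]
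\item Every proposal probability is positive, and every veto probability lies in $[0,\,0.4/T]$.
\item The mechanism satisfies \eqref{eq:I} with positive stakes. It is therefore strictly truthful.
\item For every sequence of reports and outcomes and every $n\le T$,
\[
\Big|\sum_{t\le n}\pi_t\cdot\ell_t-\min_j\sum_{t\le n}\ell_{jt}\Big|\le\frac{1+\ln N}{\eta}.
\]
In particular, the regret is $O(\sqrt{T\log T}\,\log N)$.
\end{enumerate}
\end{proposition}

\begin{proof}
See Appendices~\ref{app:est} and~\ref{app:upper}.
\end{proof}

To see why vetoes are rare, note that $Z$, $W$ and $Y_i$ are typically within a few percent of one another. A geometric series with $K\approx\log_2 T$ terms then approximates $1/Z$ to a relative error of order $T^{-3}$, whichever scale is used. So replacing $W$ by $Y_i$ changes the structure of the formula but hardly changes its value. The factor $V_i$ does the rest. It leaves a margin that keeps $v_i$ nonnegative. It also makes a veto slightly more likely when $i$ has done badly or $0$ has done well, which keeps the stakes positive despite the approximation error.

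The series behaves well only if the noise in $\eta\sum_s\zeta_s\ell_{js}$ is small in its first $O(K)$ moments. This is why $\eta$ has order $1/\sqrt{T\log T}$. The regret then follows from a version of the usual potential argument for Hedge.

\subsection{Can the principal do better?}

Without incentive constraints, the principal would raise the learning rate with $N$ and pay only $\sqrt{\log N}$. The next result shows that no truthful mechanism achieves this.

\begin{proposition}\label{prp:lower}
Let the loss be quadratic and $N\ge24$. Every truthful mechanism has regret at least
\[
\frac{\sqrt T}{272}\,\min\big\{\lfloor\log_8(N/3)\rfloor,\ \lfloor\sqrt T\rfloor\big\}.
\]
\end{proposition}

\begin{proof}
See Appendix~\ref{app:lower}.
\end{proof}

The argument uses two camps of experts. Each camp is a ladder of about $\log_8N$ levels, with accuracy rising by order $1/\sqrt T$ from one level to the next. Each level is eight times as crowded as the level above it. Members of a camp move together, so the principal can see who is at the top. Yet by Proposition~\ref{prp:ic}(b), he must treat each expert as if she moved independently of her rivals. Judged in this way, she might just as well belong to the crowd one step below, in a world where that crowd's camp is slightly better. Members of a large crowd can each be selected only rarely. It follows that all levels above the bottom together receive probability at most one half.

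Propositions~\ref{prp:upper} and~\ref{prp:lower} combine as follows.

\begin{corollary}
There are absolute constants $c_1,c_2>0$ such that, under quadratic loss and for $24\le N\le e^{\sqrt T}$, the least regret of a truthful mechanism lies between $c_1\sqrt T\ln N$ and $c_2\sqrt{T\ln T}\,\ln N$.
\end{corollary}

\section{Discussions}

So far the principal has known the horizon, and we have averaged over his draws. Neither feature matters for the order of the guarantee. Write $B(T)$ for the bound in Proposition~\ref{prp:upper}(c).

\subsection{Scenario 1: unknown horizon}

In rounds $1$ and $2$, use the mechanism for horizon $2$. In round $t\in(2^{k-1},2^k]$ with $k\ge2$, use the mechanism for horizon $2^k$, applied to the entire history.

\begin{corollary}
This mechanism is strictly truthful. For every $n\ge2$, its regret over the first $n$ rounds is $O(\sqrt{n\log n}\,\log N)$.
\end{corollary}

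\begin{proof}
Constraints \eqref{eq:I} concern each $\pi_t$ separately, so they continue to hold. Apply Proposition~\ref{prp:upper}(c) at both ends of the $k$th block, truncated at round $n$. The principal's expected loss in the block is at most the increase in $\min_jL_j$ plus $2B(2^k)$. The increases telescope, and the terms $B(2^k)$ grow geometrically.
\end{proof}

\subsection{Scenario 2: data that react to the principal}

Suppose that reports and outcomes may depend on the selections made in earlier rounds. Proposition~\ref{prp:upper}(c) holds for every sequence, so it still applies. The differences $\ell_{I_t,t}-\pi_t\cdot\ell_t$ form a martingale difference sequence, and each lies conditionally in an interval of length one. By the Azuma--Hoeffding inequality, their sum exceeds $a>0$ with probability at most $e^{-2a^2/T}$. With probability at least $1-\delta$, the principal's realized loss therefore exceeds that of the best expert by at most $B(T)+\sqrt{T\ln(1/\delta)/2}$.

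\section{Concluding remarks}

A principal can keep forward-looking experts exactly honest at a cost that is only logarithmic in their number. The indifference constraints explain both why the cost is not zero and how to keep it small. They force him to disregard how an expert's errors line up with those of her rivals. Once his proposals almost do so, he needs less than one veto in expectation over the whole horizon.

Several questions remain. We do not know whether the factor $\sqrt{\log T}$ is necessary. We have not optimized the constants, and we make no claim that the probabilities \eqref{eq:pi} can be computed in polynomial time. Both bounds assume belief independence across rounds. The lower bound also uses beliefs under which rivals' reports are correlated with the current outcome. If experts instead regard their rivals' reports as fixed, as in Frongillo et al.~(2021), our mechanism remains strictly truthful but our lower bound does not apply.

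\section*{References}
\begingroup
\setlength{\parindent}{0pt}\setlength{\parskip}{4pt}
\everypar{\hangindent=1.5em}

Cai, T.T., and M.G. Low (2011), ``Testing composite hypotheses, Hermite polynomials and optimal estimation of a nonsmooth functional,'' \emph{Annals of Statistics}, 39(2), 1012--1041.

Cesa-Bianchi, N., and G. Lugosi (2006), \emph{Prediction, Learning, and Games}, Cambridge University Press.

Cole, R., V. Gkatzelis, and G. Goel (2013), ``Mechanism design for fair division: Allocating divisible items without payments,'' \emph{ACM Conference on Electronic Commerce}.

Freeman, R., D.M. Pennock, C. Podimata, and J.W. Vaughan (2020), ``No-regret and incentive-compatible online learning,'' \emph{International Conference on Machine Learning}.

Freund, Y., and R.E. Schapire (1997), ``A decision-theoretic generalization of on-line learning and an application to boosting,'' \emph{Journal of Computer and System Sciences}, 55(1), 119--139.

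Frongillo, R., R. Gomez, A. Thilagar, and B. Waggoner (2021), ``Efficient competitions and online learning with strategic forecasters,'' \emph{ACM Conference on Economics and Computation}. arXiv:2102.08358.

Hoeffding, W. (1963), ``Probability inequalities for sums of bounded random variables,'' \emph{Journal of the American Statistical Association}, 58(301), 13--30.

Holzman, R., and H. Moulin (2013), ``Impartial nominations for a prize,'' \emph{Econometrica}, 81(1), 173--196.

Hu, X., and H. Lei (2022), ``The optimality of (stochastic) veto delegation,'' Working Paper, arXiv.

Komiyama, J., N.A. Mehta, and A. Mortazavi (2025), ``No-regret incentive-compatible online learning under exact truthfulness with non-myopic experts,'' Working Paper, arXiv.

Lambert, N.S., J. Langford, J. Wortman, Y. Chen, D. Reeves, Y. Shoham, and D.M. Pennock (2008), ``Self-financed wagering mechanisms for forecasting,'' \emph{ACM Conference on Electronic Commerce}.

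Lichtendahl, K.C., and R.L. Winkler (2007), ``Probability elicitation, scoring rules, and competition among forecasters,'' \emph{Management Science}, 53(11), 1745--1755.

Myerson, R.B. (1981), ``Optimal auction design,'' \emph{Mathematics of Operations Research}, 6(1), 58--73.

Roughgarden, T., and O. Schrijvers (2017), ``Online prediction with selfish experts,'' \emph{Advances in Neural Information Processing Systems}, 30.

Stefanski, L.A. (1989), ``Unbiased estimation of a nonlinear function of a normal mean with application to measurement error models,'' \emph{Communications in Statistics: Theory and Methods}, 18(12), 4335--4358.

Witkowski, J., R. Freeman, J.W. Vaughan, D.M. Pennock, and A. Krause (2023), ``Incentive-compatible forecasting competitions,'' \emph{Management Science}, 69(3), 1354--1374.

\endgroup

\clearpage
\appendix
\renewcommand{\thesubsection}{\Alph{section}\arabic{subsection}}
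\section{Appendix}

We first collect the estimates on which Proposition~\ref{prp:upper} depends, and then prove Propositions~\ref{prp:upper} and~\ref{prp:lower}.

\subsection{Moment estimates}\label{app:est}

Put $\varepsilon=8^{-K}$. Since $K\ge4$ and $T\ge2$,
\begin{equation}\label{eq:eps}
\varepsilon\le\frac1{512\,T^3}\le\frac{\beta}{100\,T}.
\end{equation}
Along with $Q$, we use the truncation error and the truncated logarithm
\[
R(z,y)=\Big(1-\frac zy\Big)^K,\qquad
\Lambda(z,y)=\ln y-\sum_{k=1}^K\frac1k\Big(1-\frac zy\Big)^k .
\]
A prime denotes the derivative in $z$. Direct computation gives
\begin{equation}\label{eq:ids}
zQ=1-R,\qquad Q+zQ'=-R',\qquad \Lambda'=Q,\qquad y\,\frac{\partial\Lambda}{\partial y}=R.
\end{equation}
The first identity also implies
\begin{equation}\label{eq:swap}
Q(z,y)-Q(z,\tilde y)=Q(z,y)R(z,\tilde y)-Q(z,\tilde y)R(z,y).
\end{equation}

Fix a history of $n\le T$ rounds. Call a positive random variable $y$ an \emph{admissible scale} if it always lies within a factor $e^{4\eta}$ of $W$, or always within that factor of $Y_i$ for some fixed $i\ne0$. For a nonempty set $J$ of experts, write $Z_J$, $W_J$ and $p_J$ for the sums of $z_j$, $w_j$ and $p_j$ over $J$.

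\begin{lemma}\label{lem}
For every expert $j$, every nonempty set $J$ and all admissible scales $y,\tilde y$:
\begin{enumerate}[(i)]
\item $\E\,|z_jQ(Z,y)-p_j|\le0.1\,p_j$;
\item $\E\,|{-z_j}Z_JQ'(Z,y)-p_jp_J|\le0.2\,p_jp_J$;
\item $\E\,|z_j(Q(Z,y)-Q(Z,\tilde y))|\le\varepsilon p_j$ and $\E\,|z_jR'(Z,y)|\le\varepsilon p_j$;
\item $\E\,|R(Z,y)|\le\varepsilon$ and $\E\,|\Lambda(Z,W)-\ln W|\le0.04$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $m=8K\ge32$, and let $\|\cdot\|_m$ denote the $L^m$ norm.

\emph{Step 1: sums of small terms.} Let $X$ be a sum of at most $T$ independent complex variables, each with mean zero and modulus at most $9\eta$. Hoeffding's~(1963) lemma states that a real mean-zero variable $\xi\in[-a,a]$ satisfies $\E e^{u\xi}\le e^{u^2a^2/2}$ for all real $u$. Since $|X|\le\sqrt2\max\{\pm\operatorname{Re}X,\pm\operatorname{Im}X\}$, we obtain
\[
\E e^{u|X|}\le4\exp(81u^2\eta^2T)\qquad(u\ge0).
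\]
By convexity, $e^x-1\le e^{200x}/200$ for $x\ge0$. Taking $u=200m$ gives
\begin{equation}\label{eq:mom}
\big\|e^{|X|+4\eta}-1\big\|_m\le\frac{4^{1/m}}{200}\exp\big(800\eta+81\cdot200^2\,m\eta^2T\big)\le0.01,
\end{equation}
because $4^{1/m}<1.05$, $800\eta<0.03$ and $81\cdot200^2\,m\eta^2T<0.26$.

\emph{Step 2: weights and scales.} We have $z_j/w_j=e^{-X}$ with $X=\eta\sum_s(\zeta_s-1)\ell_{js}$, and $|e^{-X}-1|\le e^{|X|}-1$. The ratio $Z_J/W_J$ is a convex combination of the ratios $z_j/w_j$. By \eqref{eq:mom} and Minkowski's inequality,
\begin{equation}\label{eq:z}
\|Z_J/W_J-1\|_m\le0.01 .
\end{equation}
An admissible scale has the form $y=\sum_jw_je^{a_j}$ with real $a_j$ and $|a_j|\le|X_j|+4\eta$. Here $X_j$ is either $0$ or $\eta(4C_j-L_j)$, so Step~1 applies to it. Convexity of the reciprocal gives $W/y-1\le\sum_jp_j(e^{-a_j}-1)$. In the other direction, $1-W/y\le y/W-1=\sum_jp_j(e^{a_j}-1)$. Hence $|W/y-1|\le\sum_jp_j(e^{|a_j|}-1)$, and
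\begin{equation}\label{eq:y}
\|W/y-1\|_m\le0.01 .
\end{equation}

\emph{Step 3: the series.} Let $D=1-Z/y=1-(Z/W)(W/y)$. By \eqref{eq:z}, \eqref{eq:y} and H\"older's inequality, $\|D\|_{4K}\le1.01^2-1\le0.03$. Thus $\|D^k\|_4\le0.03^k$ for $k\le K$. This proves (iv), where the second bound takes $y=W$. It also shows that
\[
S_1=\sum_{k=0}^{K-1}D^k\quad\text{and}\quad S_2=\sum_{k=1}^{K-1}kD^{k-1}
\]
satisfy $\|S_1-1\|_4\le0.04$ and $\|S_2-1\|_4\le0.07$. Now
\[
z_jQ=p_j\,\frac{z_j}{w_j}\,\frac Wy\,S_1,\qquad
-z_jZ_JQ'=p_jp_J\,\frac{z_j}{w_j}\,\frac{Z_J}{W_J}\Big(\frac Wy\Big)^2S_2 .
\]
Expand each product around $1$ and apply H\"older's inequality. The relative errors are at most $1.01^2\cdot1.04-1<0.1$ and $1.01^4\cdot1.07-1<0.2$, which proves (i) and (ii).

By \eqref{eq:swap} and H\"older's inequality, the first expectation in (iii) is at most $2\cdot1.01^2\cdot1.04\cdot0.03^K\,p_j$. Since $z_jR'=-p_jK(z_j/w_j)(W/y)D^{K-1}$, the second is at most $1.01^2K\,0.03^{K-1}p_j$. For $K\ge4$, both bounds are below $8^{-K}p_j$.
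\end{proof}

\subsection{Proof of Proposition~\ref{prp:upper}}\label{app:upper}

\subsubsection*{Part (a): the veto probabilities}

By Lemma~\ref{lem}(i), $0.9p_j\le x_j\le1.1p_j$. By \eqref{eq:ids}, $\sum_jx_j=1-\E R(Z,W)$, which is within $\varepsilon$ of $1$ by Lemma~\ref{lem}(iv). So $q$ is a probability distribution, and
\begin{equation}\label{eq:qx}
q_j\ge0.89\,p_j,\qquad |q_j-x_j|\le\varepsilon q_j\le2\varepsilon p_j .
\end{equation}
For $i\ne0$,
\[
x_i-\pi_i=\E\big[(1-V_i)z_iQ(Z,W)\big]+\E\big[V_iz_i\big(Q(Z,W)-Q(Z,Y_i)\big)\big].
\]
Since $\beta\le1-V_i\le3\beta$, Lemma~\ref{lem}(i) places the first term in $[0.7\beta p_i,\,3.3\beta p_i]$. By Lemma~\ref{lem}(iii), the second term is at most $\varepsilon p_i$ in absolute value. Together with \eqref{eq:eps} and \eqref{eq:qx}, this yields $0\le q_i-\pi_i\le3.4\beta p_i\le4\beta q_i$. Hence $0\le v_i\le4\beta=0.4/T$.

\subsubsection*{Part (b): the stakes}

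Fix $i\ne0$ and a past round $s$. In this part, $z_j$, $Z$, $p_j$, $Y=Y_i$ and $V=V_i$ refer to the history in which $\ell_s$ is replaced by the zero vector. They do not depend on the data or the auxiliary variables of round $s$, and Lemma~\ref{lem} applies to them. Let $Y^+$ be the value of $Y$ after raising $C_i$ by one, and let $Y^\circ$ be its value after raising $C_0$ by one. Both are admissible scales. Unless other arguments are shown, $Q$, $Q'$ and $R'$ are evaluated at $(Z,Y)$.

Now restore $\ell_s$. For each value of the label $\lambda_s$, we average the integrand of \eqref{eq:pi} over $(\omega_s,U_s)$.
\begin{itemize}
\item If $\lambda_s=0$, the integrand is $F(8\omega_s)$ for the entire function
\[
F(u)=Vz_ie^{-\eta u\ell_{is}}\,Q\Big(\sum_jz_je^{-\eta u\ell_{js}},Y\Big).
\]
By \eqref{eq:lin}, its average is $Vz_iQ-4\eta Vz_i\big(\ell_{is}Q+Q'\sum_jz_j\ell_{js}\big)$.
\item If $\lambda_s=1$, the average is $Vz_iQ+\ell_{is}z_i\big[(V-\beta/T)Q(Z,Y^+)-VQ\big]$.
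\item If $\lambda_s=2$, the average is $Vz_iQ+\ell_{0s}z_i\big[(V+\beta/T)Q(Z,Y^\circ)-VQ\big]$.
\item If $\lambda_s=3$, the integrand involves neither $\ell_{is}$ nor $\ell_{0s}$.
\end{itemize}
Each label has probability $1/4$. Therefore
\begin{equation}\label{eq:form}
\pi_i=g_i-c_i\,\ell_{is}+d_i\,\ell_{0s},
\end{equation}
where $g_i$ involves neither $\ell_{is}$ nor $\ell_{0s}$, and
\begin{align*}
c_i&=\eta\,\E\big[Vz_i(Q+z_iQ')\big]
+\tfrac14\E\Big[\tfrac\beta Tz_iQ+\big(V-\tfrac\beta T\big)z_i\big(Q-Q(Z,Y^+)\big)\Big],\\
d_i&=\eta\,\E\big[-Vz_iz_0Q'\big]
+\tfrac14\E\Big[\tfrac\beta Tz_iQ+\big(V+\tfrac\beta T\big)z_i\big(Q(Z,Y^\circ)-Q\big)\Big].
\end{align*}
These coefficients are real and depend only on rounds other than $s$.

It remains to sign them. We have $0.85\le V\le1$ and $0\le V\pm\beta/T\le1$. By parts (i) and (iii) of Lemma~\ref{lem}, the second expectation in each line is at least $(0.9\beta/T-\varepsilon)p_i$. By part (ii), for every nonempty $J$,
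\[
\E[-Vz_iZ_JQ']\ge(0.85-0.2)\,p_ip_J\ge0.
\]
With $J=\{0\}$, this shows that the first term of $d_i$ is nonnegative. For $c_i$, let $J$ be the set of all experts other than $i$. By \eqref{eq:ids}, $Q+z_iQ'=-R'-Z_JQ'$. So by part (iii), the first term of $c_i$ is at least $-\eta\varepsilon p_i\geq-\varepsilon p_i$. In view of \eqref{eq:eps},
\[
\min\{c_i,d_i\}\ge(0.225\,\beta/T-1.25\,\varepsilon)\,p_i>0 .
\]

Equation \eqref{eq:form} is thus constraint \eqref{eq:I} for expert $i$, with stake $c_i>0$. Summing it over $i\ne0$ shows that $\pi_0=1-\sum_{i\ne0}\pi_i$ satisfies \eqref{eq:I} with stake $\sum_{i\ne0}d_i>0$. Strict truthfulness follows from Proposition~\ref{prp:ic}(a).

\subsubsection*{Part (c): the regret}

Let $Z^n$ and $W^n$ denote the values of $Z$ and $W$ after $n$ rounds. Let $x_t$ be the vector $(x_j)_j$ used in round $t$. Define the potential
\[
\Phi_n=-\eta^{-1}\,\E\Lambda(Z^n,W^n).
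\]
Apply \eqref{eq:lin} to $\zeta_t$, holding the earlier auxiliary variables fixed. Since $\Lambda'=Q$,
\[
\E\Lambda(Z^t,W^{t-1})=\E\Lambda(Z^{t-1},W^{t-1})-\eta\,x_t\cdot\ell_t .
\]
Next we update the scale. We have $W^t\le W^{t-1}\le e^\eta W^t$, so every constant $y$ between $W^t$ and $W^{t-1}$ is admissible for the history of $t$ rounds. By \eqref{eq:ids} and Lemma~\ref{lem}(iv),
\[
\big|\E\Lambda(Z^t,W^{t-1})-\E\Lambda(Z^t,W^t)\big|\le\int_{W^t}^{W^{t-1}}\E|R(Z^t,y)|\,\frac{dy}y\le\eta\varepsilon .
\]
Hence $|\Phi_t-\Phi_{t-1}-x_t\cdot\ell_t|\le\varepsilon$.

At the start, $Z^0=W^0=N$, so $\Phi_0=-\eta^{-1}\ln N$. After $n$ rounds, Lemma~\ref{lem}(iv) gives $|\eta\Phi_n+\ln W^n|\le0.04$. Writing $L^*=\min_jL_j$, we also have $e^{-\eta L^*}\le W^n\le Ne^{-\eta L^*}$. Summing over $t\le n$ yields
\[
\Big|\sum_{t\le n}x_t\cdot\ell_t-L^*\Big|\le\frac{0.04+\ln N}{\eta}+T\varepsilon .
\]
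Finally, $|q_t\cdot\ell_t-x_t\cdot\ell_t|\le\varepsilon$ by \eqref{eq:qx}, and $|\pi_t\cdot\ell_t-q_t\cdot\ell_t|\le0.4/T$ by part (a). The additive errors total at most $0.4+2T\varepsilon<0.96/\eta$. This proves part (c). \qed

\subsection{Proof of Proposition~\ref{prp:lower}}\label{app:lower}

Let $H\ge1$ be the minimum in the statement. Put $\Delta=1/\sqrt{32T}$ and $\mu_k=\frac14+k\Delta$ for $-1\le k\le H+1$. All these numbers lie in $(0,1)$, and $1-\mu_H\ge1/4$.

\subsubsection*{Step 1: three environments}

Before the first round, each expert independently draws a \emph{camp}, uniform on $\{A,B\}$, and an independent \emph{level} in $\{0,\dots,H\}$. Level $k$ has probability $\nu_k$, proportional to $8^{-k}$. Given these types, the rounds are independent and identically distributed.

In each round, the outcome $o$ is uniform on $\{0,1\}$. A signal $\tilde o\in\{0,1\}$ equals $o$ with conditional probability $3/4$. Two further variables $u_A$ and $u_B$ are uniform on $[0,1]$ and independent of everything else. In environment $\sigma\in\{-1,0,1\}$, an expert of level $k$ is \emph{informed} if she is in camp $A$ and $u_A<\mu_{k+\sigma}$, or if she is in camp $B$ and $u_B<\mu_{k-\sigma}$. Informed experts report $\frac14+\frac12\tilde o$, and the others report $\frac12$.

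Given the types, this distribution is calibrated for every expert. An expert who is informed with probability $\mu$ has expected loss $\frac14-\frac\mu{16}$.

\subsubsection*{Step 2: decoupling an expert from her rivals}

Fix a round $t$ and an expert $i$. Let the outcomes and her rivals' reports come from environment $\sigma$. Let $i$ herself be informed with probability $\mu$ in each round, using a fresh coin and a fresh signal of accuracy $3/4$. Denote her probability of selection in round $t$ by $G_i^\sigma(\mu)$, and put $G^\sigma=\sum_iG_i^\sigma$.

Apply Proposition~\ref{prp:ic}(b) conditionally on all types, and then average over the rivals' types. It shows that $G_i^\sigma(\mu)$ is also her probability of selection in environment $\sigma$ itself, given that her own type is informed with probability $\mu$. Consequently, in environment $0$, the selected expert has level $k$ with probability $\nu_kG^0(\mu_k)$. In environments $\sigma=\pm1$, one camp is shifted up by one step. That camp is selected with probability at most one, so
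\begin{equation}\label{eq:feas}
\tfrac12\sum_{k=0}^H\nu_k\,G^\sigma(\mu_{k+1})\le1\qquad(\sigma=\pm1).
\end{equation}

\subsubsection*{Step 3: comparing the environments}

The rivals' reports in a round are determined by their types, the signal, and the number $h\in\{0,\dots,H+1\}$ of uninformed levels in each camp. Only the distribution of $h$ varies with $\sigma$. For $1\le h\le H$, its probability is $\Delta$ in all three environments. For $h=0$ and $h=H+1$, it is some $a\ge1/4$ in environment $0$, and it is $a+\Delta$ and $a-\Delta$, in some order, in the other two. Note that $(a+\Delta)(a-\Delta)\ge(1-16\Delta^2)a^2$.

Let $P^\sigma$ be the probability of a given sequence of values of $h$, for both camps and the first $t-1$ rounds. Then
\[
P^1+P^{-1}\ge2\sqrt{P^1P^{-1}}\ge2(1-16\Delta^2)^{T}P^0\ge P^0,
\]
where the last step uses $16\Delta^2T=1/2$. In the experiment that defines $G_i^\sigma(\mu)$, all other variables are independent of this sequence and have the same distribution for every $\sigma$. Hence $G^0(\mu)\le G^1(\mu)+G^{-1}(\mu)$. Since $\nu_k=\nu_{k-1}/8$, inequality \eqref{eq:feas} gives
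\[
\sum_{k=1}^H\nu_kG^0(\mu_k)\le\frac18\sum_{k=1}^H\nu_{k-1}\big(G^1(\mu_k)+G^{-1}(\mu_k)\big)\le\frac12 .
\]
So in environment $0$, the principal selects an expert of level $0$ with probability at least $1/2$ in every round.

\subsubsection*{Step 4: the regret}

Consider environment $0$. We have $\nu_H\ge\frac78\,8^{-H}$ and $N\ge3\cdot8^H$. The probability that no expert has level $H$ is therefore at most $e^{-21/8}<1/6$. In each round, then, with probability at least $1/3$, some expert has level $H$ and the selected expert has level $0$.

Compare the principal with an expert of the highest level present. Given the types, $I_t$ is independent of the data in round $t$. Given the types and $I_t$, his expected excess loss in that round is thus nonnegative, and it equals $H\Delta/16$ in the event just described. The best expert in hindsight does at least as well as this comparison expert. The expected regret is therefore at least
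\[
T\cdot\frac13\cdot\frac{H\Delta}{16}=\frac{H\sqrt T}{48\sqrt{32}}\ge\frac{H\sqrt T}{272},
\]
and some sequence of reports and outcomes attains this bound. \qed

\end{document}
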